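\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\MSR}{\mathbf{MSR}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Ranking a permuted isotonic matrix at the exact minimax rate\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to order the rows of an $n\times d$ matrix from noisy, randomly sampled entries, when all its columns are nondecreasing in one unknown order. Pilliat, Carpentier and Verzelen determined the minimax risk of this problem up to polylogarithmic factors, for subGaussian noise and a range of sampling efforts. We determine it up to universal constants, for all $n$, $d$ and all sampling efforts, and we attain it in polynomial time. The noise only needs a bounded variance. Our procedure refines a real-valued score through a geometric sequence of resolutions, and lets a controlled fraction of the rows go wrong at each of them. Its spectral step halves the dimension repeatedly, which removes the need for matrix concentration inequalities.
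\end{abstract}

\section{Introduction}

Many rankings are built from a table of noisy performances, for instance when workers answer questions or when players meet opponents. Permutation-based models describe such tables by shape constraints instead of parametric assumptions \cite{SBGW,FMR,MPW}. The least restrictive one is the isotonic model. It only asks that, of any two experts, one is at least as good as the other on every question.

Pilliat, Carpentier and Verzelen \cite{PCV} showed that this model has no polynomial gap between statistical and computational rates. Their upper and lower bounds differ by a large power of $\log(nd)$. This leaves two questions: does the minimax risk contain logarithmic factors, and does polynomial time cost any? We show that the answer to both is no.

\subsection{Problem formulation}

Rows of $M\in[0,1]^{n\times d}$ are called experts and columns are called questions. For a permutation $\pi$ of $[n]$, the matrix $M_{\pi^{-1}}$ has the row of expert $i$ in position $\pi(i)$. We assume that $M_{\pi^{*-1}}$ has nondecreasing columns for some unknown $\pi^*$.

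The sampling scheme is that of \cite{PCV}. Given a sampling effort $\lambda>0$, we observe a Poisson number, with mean $\lambda nd$, of independent pairs $(x,y)$, where
\begin{equation}\label{eq:model}
x \text{ is uniform on } [n]\times[d],\qquad y=M_x+\varepsilon,\qquad \E[\varepsilon\,|\,x]=0,\qquad \E[\varepsilon^2\,|\,x]\le1 .
\end{equation}
The law of $\varepsilon$ is unknown and may depend on $x$. The $1$-subGaussian noise of \cite{PCV} is a special case. The loss of a permutation and the minimax risk are
\[
\cL(\pi)=\|M_{\pi^{-1}}-M_{\pi^{*-1}}\|_F^2,\qquad \cR^*_{\rm perm}(n,d,\lambda)=\inf_{\hat\pi}\sup\E[\cL(\hat\pi)] ,
\]
where the supremum is over $M$, $\pi^*$ and the noise laws.

\subsection{Past results on the isotonic model and our contributions}

Flammarion, Mao and Rigollet \cite{FMR} studied the reconstruction of $M$ and asked for an efficient optimal procedure. This was settled up to logarithms in \cite{PCV}. For $\lambda\in[1/d,8n^2]$, Theorem 2.1 there gives $\cR^*_{\rm perm}\ge c\rho$, with $\rho$ as in \eqref{eq:rho} below. Theorem 2.2 there gives a polynomial-time estimator whose loss is at most $CT\bar\gamma^6\rho$ with high probability, where $T\ge4\bar\gamma^6$ and $\bar\gamma$ is at least of order $\log(n)\log(nd)$. To our knowledge this is the best upper bound so far, with or without computational constraints. The recent survey \cite{CV} also states the rate up to polylogarithmic factors.

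We prove that $\cR^*_{\rm perm}$ is of the exact order of $\rho$ for all values of the parameters, and that a polynomial-time estimator attains this order. Table~\ref{tab} compares the two upper bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite[Theorem 2.2]{PCV} & Theorem~\ref{th:UB}\\ \hline
Risk bound divided by $\rho$ & $(\log(n)\log(nd))^{12}$ & constant\\ \hline
Sampling effort & $1/d\le\lambda\le8n^2$ & any $\lambda>0$\\ \hline
Noise & subGaussian & bounded variance\\ \hline
\end{tabular}
\caption{Guarantees for polynomial-time estimators of $\pi^*$.}\label{tab}
\end{table}

\subsection{Other models and connection to the literature}

The bi-isotonic and strongly stochastically transitive models \cite{SBGW,MPW,LM} add constraints on the rows. For $n=d$ and $\lambda\in[1/n,1]$, our theorem bounds the permutation loss in these models by $Cn^{7/6}\lambda^{-5/6}$, which is the bound of \cite{PCV} without its logarithms. We do not address the gap between this bound and the minimax rates of these smaller models. Related bi-isotonic problems are solved up to logarithms in \cite{PCV23,GCV}.

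Like \cite{PCV}, we rely on Poisson sampling to split the data. Our upper bound also applies when $M$ is observed once in Gaussian noise of known variance (Section~\ref{ss:sub}). It does not cover exactly one non-Gaussian observation per entry.

\subsection{Overview of our techniques}

We keep three ideas from \cite{PCV} and its predecessors \cite{LM,PCV23}. Experts are compared through nonnegative weighted sums of their answers. Questions are screened using the experts ranked just above and just below a group. A spectral method supplies the remaining weights. The logarithms are removed as follows.

First, we do not require all comparisons to be correct. We work through resolutions $r_t=K^tr_0$, from coarse to fine, and allow a fraction $K^{-11t/5}$ of the experts to be misplaced at resolution $r_t$. Since $11/5>2$, their contributions to the loss are summable. Coarse resolutions need few observations, so that the shares of the sample are summable too.

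Second, misplaced experts must not cause too many new errors. We control their effect on the screening with a vector-valued maximal inequality. We then combine the local comparisons into one score by clipping them at suitable order statistics, so that each misplaced expert displaces only a bounded number of others.

Third, we replace the leading singular vector by a subspace, obtained by discarding half of the dimensions at a time. The analysis of this step uses only second moments, and it is stated separately in Section~\ref{sec:halving}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $M_i$ for the $i$-th row of $M$, and $M(S,Q)$ for a submatrix. The mean of the rows of $Y$ over a set $N$ is $\overline Y(N)$, and $\theta_Q$ is the restriction of a vector $\theta$ to $Q$. Inequalities between vectors hold coordinatewise. The letters $c$ and $C$ denote positive universal constants whose values may change.

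\section{Results}

The rate is
\begin{equation}\label{eq:rho}
\rho(n,d,\lambda)=nd\wedge\left[\frac n\lambda+\left(n\sqrt{\frac d\lambda}\wedge\frac{n^{2/3}\sqrt d}{\lambda^{5/6}}\wedge\frac{n\sqrt d}{\lambda}\right)\right].
\end{equation}
The three terms of the inner minimum correspond to $\lambda\le1/n$, to $1/n\le\lambda\le n^2$ and to $\lambda\ge n^2$. On $[1/d,8n^2]$, $\rho$ is within a constant factor of the rate $\rho_{\rm perm}$ of \cite{PCV}.

\subsection{Minimax lower bound}

\begin{theorem}[\cite{PCV}]\label{th:LB}
For all $n\ge2$, $d\ge1$ and $\lambda>0$, we have $\cR^*_{\rm perm}(n,d,\lambda)\ge c\rho(n,d,\lambda)$. This holds even if the noise is known to be standard Gaussian.
\end{theorem}

This bound is stated in \cite{PCV} for $\lambda\in[1/d,8n^2]$, and the other values are treated within the proof. For completeness, Appendix~\ref{app:LB} gives a short proof based on their construction.

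\subsection{Permutation estimation at the exact rate}

Our main result concerns the multiscale score refinement procedure, $\MSR$, of Section~\ref{sec:algo}. It takes only $n$, $d$, $\lambda$ and the data as input, and runs in time polynomial in $n$, $d$ and $\lambda$.

\begin{theorem}\label{th:UB}
There is a universal constant $C$ such that, for all $n\ge 2$, $d\ge1$ and $\lambda>0$, all permuted isotonic $M\in[0,1]^{n\times d}$ and all noise laws satisfying \eqref{eq:model}, the output $\hat\pi$ of $\MSR$ satisfies
\[
\E\,\|M_{\hat\pi^{-1}}-M_{\pi^{*-1}}\|_F^2\le C\rho(n,d,\lambda).
\]
\end{theorem}

Thus $c\rho\le\cR^*_{\rm perm}\le C\rho$, whether the noise is Gaussian, subGaussian or only of bounded variance. The constant produced by the proof is very large, and we have not tried to reduce it. The theorem also has a high-probability form.

\begin{corollary}\label{cor:hp}
For any $\delta\in(0,1/2]$, combining $O(\log(1/\delta))$ runs of $\MSR$ gives a permutation whose loss is at most $C\log(1/\delta)\rho(n,d,\lambda)$ with probability at least $1-\delta$.
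\end{corollary}

\subsection{Reconstruction of the matrix}

As in \cite{MPW,PCV}, we estimate $M$ by ranking the experts on half of the data and running isotonic regression on the other half.

\begin{corollary}\label{cor:reco}
The resulting polynomial-time estimator satisfies, for all $n$, $d$ and $\lambda$,
\[
\E\|\hat M-M\|_F^2\le C\left(n^{1/3}d\lambda^{-2/3}+n/\lambda\right).
\]
\end{corollary}

For $\lambda\in[1/(n\wedge d),1]$, this matches the lower bound of \cite[Proposition 2.3]{PCV} up to a constant.

\section{Description of the $\MSR$ procedure}\label{sec:algo}

\subsection{Subsampling}\label{ss:sub}

Set $\sigma^2=2/\lambda$. A \emph{copy of level $s$} is a random matrix with mean $M$ and independent entries of variance at most $s^2$. Thin the data to a subsample of effort $\lambda'=2/s^2$, add up the responses at each position, and divide by $\lambda'$. The entries are independent compound Poisson variables with variance $\E[y^2|x]/\lambda'\le s^2$, so this is a copy of level $s$. Hence we can draw independent copies of any levels $s_1,s_2,\dots$ such that
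\begin{equation}\label{eq:budget}
s_1^{-2}+s_2^{-2}+\dots\le\sigma^{-2}.
\end{equation}
The procedure uses the data only through such copies. They can also be simulated from one observation of $M$ in Gaussian noise of known variance $\sigma^2$, viewed as the endpoint of a Brownian motion with drift $M$.

\subsection{Scores and blocks}

Define
\[
h_*=1\wedge\sigma^{2/3}n^{-1/3}\wedge\sigma,\qquad r_0^2=\sigma^2+\sigma h_*\sqrt d .
\]
Then $\rho$ is within a constant factor of $nd\wedge nr_0^2$. If $\sigma^2\ge n$, the procedure sorts the row sums of a copy of level $\sigma$ and stops. We now assume that $\sigma^2<n$.

Let $t_0$ be a large universal integer, and set
\[
K=64^{t_0},\qquad r_t=K^tr_0,\qquad L_t=4\cdot16^t .
\]
Let $T$ be the smallest integer $T\ge t_0$ with $r_T\ge\sqrt d$. We start from the score $F_T=0$ on $[n]$. For $t=T-1,\dots,t_0$, round $t$ computes $F_t$ from $F_{t+1}$ using new copies. The output $\hat\pi$ sorts the experts by increasing $F_{t_0}$, with ties broken arbitrarily.

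Within round $t$ we write $F=F_{t+1}$ and
\begin{equation}\label{eq:param}
z=64^t,\quad s=z\sigma,\quad \tau=4s,\quad r=r_t,\quad R=r_{t+1}=Kr,\quad h=K^{t/2}h_*,\quad \ell=2L_t .
\end{equation}
Note that $K\le z=K^{t/t_0}$ and $L_{t+1}=8\ell$. For $m\in\mathbb Z$, the $m$-th \emph{block} is
\[
S_m=\{i\in[n]:|F(i)-m\ell|\le4\ell\}.
\]
An expert $i$ is \emph{central} in $S_m$ if $|F(i)-m\ell|\le\ell$. We only consider blocks that have a central expert. Each expert lies in at most $9$ blocks.

List the experts by increasing $F$, so that each block is an interval of the list. Extend the list on both sides by infinitely many virtual experts. Their rows, in $M$ and in every copy, are $\mathbf 0$ on the left and $\1$ on the right.

\subsection{Weights of a block}\label{ss:weights}

Fix a block $S$ of size $p$. The next two steps produce nonnegative vectors $u,w\in\R^d$.

\paragraph{Screening.} For $j\ge0$, let $h_j=4^jh$ and $p_j=\lceil nh8^{-j}\rceil$. If $n\sigma<1$ or $nh<p$, set $J=0$. Otherwise, let $J$ be the largest $j\ge 0$ such that $nh8^{-j}\ge p$. For $1\le j\le J$, let $N_j^+$ and $N_j^-$ be the $p_j$ experts that come just after and just before $S$ in the list. Draw five copies $Y^{1},\dots,Y^{5}$ of level $s$. Set $Q_0=[d]$ and, for $1\le j\le J$,
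\[
Q_j=\Big\{k\in[d]:\ \min_{1\le e\le5}\big[\overline{Y^{e}}(N_j^+)-\overline{Y^{e}}(N_j^-)\big]_k\ge h_j/2\Big\}.
\]
Finally, set $u_k=\max\{h_j:0\le j\le J,\ k\in Q_j\}$, $Q=Q_J$ and $q=|Q|$.

\paragraph{Spectral step.} We take $w_k=0$ for $k\notin Q$. If $q\geq 1$, let $H=I_p-\1\1^T/p$ be the centering matrix, and set
\begin{equation}\label{eq:D}
B=HM(S,Q),\qquad \mu=z^{-10}(r/s)^2\big(1\wedge\sqrt{p/q}\big),\qquad D=8\lceil\mu\rceil .
\end{equation}
For each $l\ge0$, two new copies $Y$ of level $2^{l/8}s$ give two unbiased estimates $HY(S,Q)$ of $B$. We feed them to the halving procedure of Section~\ref{sec:halving}, with target dimension $D$, on the shorter side of $B$.
\begin{itemize}
\item If $q\le p$, apply it to $B^T$. It returns a projection $P$ on $\R^Q$, and we set $w_k=\sqrt{P_{kk}}$.
\item If $q>p$, apply it to $B$. It returns a projection $P$ on $\R^S$. Draw a new copy $Y$ of level $s$, and let $w_k$ be the norm of column $k$ of $PHY(S,Q)$.
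\end{itemize}

For the block $S_m$, repeat these two steps $z$ times independently. Let $\hat w_m$ be the average of the $2z$ vectors $u/\|u\|$ and $w/\|w\|$ so obtained, with $0/0=0$. Then $\hat w_m\ge0$ and $\|\hat w_m\|\le1$.

\subsection{Updating the score}

Draw $z$ new copies $Y$ of level $s$. For $i\in S_m$, let $f_m(i)$ be a median of the $z$ numbers $\langle\hat w_m,Y_i\rangle$. Let $k_m^-$ and $k_m^+$ be the numbers of experts of $S_m$ with $F(i)<(m-2)\ell$ and with $F(i)>(m+2)\ell$. Let $\alpha_m$ be the $(k_m^-+1)$-th smallest value of $f_m$ on $S_m$, and $\beta_m$ the $(k_m^++1)$-th largest. Since $S_m$ has a central expert, $\alpha_m\le\beta_m$. Define
\[
\phi_m(x,y)=\begin{cases}0&\text{if }x<(m-3)\ell,\\ (y-\alpha_m)_+\wedge(\beta_m-\alpha_m)&\text{if }|x-m\ell|\le3\ell,\\ \beta_m-\alpha_m&\text{if }x>(m+3)\ell .\end{cases}
\]
This function is nondecreasing in both arguments and $1$-Lipschitz in $y$. The new score is
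\begin{equation}\label{eq:update}
F_t(i)=F(i)+\frac{2^{-t}}{18\tau}\sum_m\phi_m\big(F(i),f_m(i)\big).
\end{equation}
For $i\notin S_m$, the value of $f_m(i)$ is not needed.

\subsection{Comments on the procedure}

The same copies serve for all blocks of a round. Round $t$ therefore contributes at most $z\,(7+2\sum_{l\ge0}2^{-l/4})s^{-2}\le20\cdot64^{-t}\sigma^{-2}$ to the sum in \eqref{eq:budget}, and the constraint is met.

Every round that is executed has $z\le K^{T-1}\le\sqrt d/\sigma$. A round has at most $3n$ blocks, and each repetition computes $O(\log n)$ singular value decompositions per block. With arithmetic operations counted at unit cost and exact decompositions, as in \cite{PCV}, the running time is polynomial.

The screening step is a version of the width statistic of \cite{PCV}. The difference is that all heights $h_j$ enter a single vector $u$, which avoids a union bound over heights. The use of medians to amplify confidence is classical \cite{NY}.

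\section{Subspace estimation under second moments}\label{sec:halving}

This section does not use the ranking model. Let $A\in\R^{a\times b}$ with $a\le b$, let $s>0$, and let $D$ be a positive multiple of $8$. For $l\ge0$, let $Z_l$ and $Z_l'$ be random matrices with mean $A$, all independent, such that for every fixed matrix $X$,
\begin{equation}\label{eq:var}
\operatorname{Var}\langle Z_l,X\rangle\vee\operatorname{Var}\langle Z'_l,X\rangle\le2^{l/4}s^2\|X\|_F^2 .
\end{equation}
The \emph{halving procedure} starts from $P_0=I_a$, and we write $a_l=\lceil a2^{-l}\rceil$. As long as $a_l>D$, view $P_lZ_lZ_l'^TP_l$ as an operator on the range of $P_l$, and let $P_{l+1}$ be the orthogonal projection on its $a_{l+1}$ leading left singular vectors. The output $P$ is the last projection computed. Its rank is at most $D$.

\begin{proposition}\label{prop:halving}
Let $\omega$ be the Frobenius distance from $A$ to the matrices of rank at most $D/8$. For every fixed $y\in\R^b$,
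\[
\E\|(I-P)Ay\|\le C\sqrt\nu\,\|y\|,\qquad\text{where}\quad\nu=s^2\sqrt{ab}+s\|A\|_F\sqrt{a/D}+\omega^2/D .
\]
\end{proposition}

The term $s^2\sqrt{ab}$ is the usual noise level of a debiased Gram matrix. In \cite{PCV} it comes, with logarithms, from a matrix Bernstein inequality. Under \eqref{eq:var}, the operator norm of the noise can be much larger. However, its Frobenius norm shows that most of its singular values have the right order, and this is enough to discard half of the dimensions. Recursive projection on the top half of the principal components was used for robust mean estimation by Lai, Rao and Vempala \cite{LRV}, following Brubaker \cite{Bru}.

\appendix

\section{Proof of Theorem~\ref{th:UB}}\label{app:main}

In Appendices \ref{app:main} to \ref{app:cor} we label the experts so that $\pi^*={\rm id}$, that is, $M_1\le\dots\le M_n$. The words ``lowest'' and ``highest'' refer to this order. In Appendices \ref{app:main} and \ref{app:round}, the constants $c$ and $C$ do not depend on $t_0$. We take $t_0$ large enough in terms of these constants; recall that $z\ge K=64^{t_0}$.

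Since $\cL\le nd$, it suffices to bound the risk by a universal multiple of $nr_0^2$. We use the fact that sorting two real vectors does not increase their $\ell_1$ or $\ell_2$ distance.

\subsection{The case $\sigma^2\ge n$}

Let $m_i$ and $\hat m_i$ be the row sums of $M$ and of the copy. The rows of $M$ are comparable and lie in $[0,1]^d$, so $\|M_i-M_{i'}\|^2\le|m_i-m_{i'}|$. Hence
\[
\cL(\hat\pi)\le\sum_i|m_{\hat\pi^{-1}(i)}-\hat m_{\hat\pi^{-1}(i)}|+\sum_i|\hat m_{\hat\pi^{-1}(i)}-m_i|\le2\sum_i|\hat m_i-m_i| .
\]
The expectation is at most $2n\sigma\sqrt d\le2nr_0^2$, because $h_*=1$. From now on $\sigma^2<n$.

\subsection{A deterministic lemma}

\begin{lemma}\label{lem:repair}
\emph{(a)} If $\Gamma_{\pi^{-1}}$ has nondecreasing columns, then $\cL(\pi)\le4\|\Gamma-M\|_F^2$.

\emph{(b)} Let $\prec$ be a strict partial order on $[n]$, and let $v\in\R_+^n$. Suppose that $\|M_i-M_{i'}\|\le v_i\vee v_{i'}$ whenever $i\prec i'$ and $i>i'$. Then there is $\Gamma\in[0,1]^{n\times d}$ such that $\|\Gamma_i-M_i\|\le v_i$ for all $i$, and $\Gamma_i\le\Gamma_{i'}$ whenever $i\prec i'$.
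\end{lemma}

\begin{proof}
(a) Sorting each column gives $\|\Gamma_{\pi^{-1}}-M\|_F\le\|\Gamma-M\|_F$. Conclude by the triangle inequality.

(b) The experts whose rows are within distance $v_i$ of $M_i$ form an interval $[i^-,i^+]$ containing $i$. By assumption, $i\prec i'$ implies $i^-\le i'^+$. So $\gamma(i')=\max\{i^-:i\prec i'\text{ or }i=i'\}$ lies in $[i'^-,i'^+]$ and is nondecreasing along $\prec$. Take $\Gamma_i=M_{\gamma(i)}$.
\end{proof}

\subsection{General property of the scores}

We construct ideal scores $F_t^*$ and sets of bad experts $\emptyset=\cB_T\subset\cB_{T-1}\subset\dots\subset\cB_{t_0}$. The pair $(F_t^*,\cB_t)$ depends only on $M$ and on the copies used to compute $F_t$. We say that \emph{property $\cC_t$} holds if:
\begin{enumerate}
\item[(i)] $F_t^*$ is nondecreasing on $[n]$, and $|F_t(i)-F_t^*(i)|\le2^{1-t}$ for all $i\notin\cB_t$;
\item[(ii)] if $i,i'\notin\cB_t$ and $|F_t(i)-F_t(i')|\le L_t$, then $\|M_i-M_{i'}\|\le r_t$;
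\item[(iii)] $\E|\cB_t|\le nK^{-11t/5}$.
\end{enumerate}
Property $\cC_T$ holds with $F_T^*=0$, since $r_T\ge\sqrt d$. Define $v_i^t=0$ if $i\notin\cB_t$, and $v_i^t=r_{t'+1}$ if $i\in\cB_{t'}\setminus\cB_{t'+1}$ for some $t'\ge t$.

\begin{lemma}\label{lem:v}
Suppose that $\cC_{t'}$ holds for all $t'\ge t$. Then $\E\sum_i(v_i^t)^2\le2nr_0^2K^{2-t/5}$. Moreover, if $i\le i'$ and $F_t(i')-F_t(i)\le L_t$, then $\|M_{i'}-M_i\|\le r_t\vee v_i^t\vee v_{i'}^t$.
\end{lemma}

\begin{proof}
By (iii), the expectation is at most $\sum_{t'\ge t}nK^{-11t'/5}K^{2t'+2}r_0^2$, which gives the first claim.

For the second claim, we first observe that large gaps persist. Suppose that in some round the two old scores satisfy $F(i')-F(i)>8\ell$. For every $m$, either $F(i)<(m-3)\ell$ or $F(i')>(m+3)\ell$, so the $m$-th term of \eqref{eq:update} is at least as large for $i'$ as for $i$. The gap therefore does not decrease. By induction, $F_{t'}(i')-F_{t'}(i)>L_{t'}$ for some $t'\ge t$ would imply $F_t(i')-F_t(i)>L_t$.

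Let $t'\ge t$ be the smallest index such that $i,i'\notin\cB_{t'}$. Then $r_{t'}=r_t\vee v_i^t\vee v_{i'}^t$. By the above and by (i), we have $-2\le F_{t'}(i')-F_{t'}(i)\le L_{t'}$. Now apply (ii) at index $t'$.
\end{proof}

The core of the proof is the following induction step, proved in Appendix~\ref{app:round}.

\begin{proposition}\label{prop:round}
Let $t_0\le t<T$. If $\cC_{t'}$ holds for all $t'>t$, then $F_t^*$ and $\cB_t\supset\cB_{t+1}$ can be chosen so that $\cC_t$ holds.
\end{proposition}

Thus $\cC_t$ holds for all $t\ge t_0$. By Lemma~\ref{lem:v}, the total order defined by $\hat\pi$ satisfies the assumption of Lemma~\ref{lem:repair}(b), with $v_i=r_{t_0}\vee v_i^{t_0}$. Lemma~\ref{lem:repair}(a) then gives
\[
\E[\cL(\hat\pi)]\le4nr_{t_0}^2+4\,\E\sum_i(v_i^{t_0})^2\le4(K^{2t_0}+1)\,nr_0^2 .
\]
Since $t_0$ is universal, this proves Theorem~\ref{th:UB}.\qed

\section{Proof of Proposition~\ref{prop:round}}\label{app:round}

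\step{Step 0: general definitions}

We use the notation \eqref{eq:param}, and write $F^*=F^*_{t+1}$, $v_i=v_i^{t+1}$ and $V=\sum_iv_i^2$. Experts outside $\cB_{t+1}$ are called \emph{good}. They satisfy $|F(i)-F^*(i)|\le1$. In particular, two good experts with $F(i)<F(i')-2$ satisfy $i<i'$. The other experts have $v_i\ge KR=R^2/r$. With Lemma~\ref{lem:v}, this gives
\begin{equation}\label{eq:V}
|\cB_{t+1}|\le\frac V{R^2},\qquad\sum_i\frac{v_i}r\le\frac V{R^2},\qquad\frac{\E V}{R^2}\le2K^{-1/5}nK^{-11t/5},\qquad\E V\le nr_0^2 .
\end{equation}
Scores in a block differ by at most $L_{t+1}$. Hence Lemma~\ref{lem:v} also gives
\begin{equation}\label{eq:diam}
\|M_i-M_{i'}\|\le R\vee v_i\vee v_{i'}\qquad\text{whenever $i$ and $i'$ lie in a common block.}
\end{equation}

Write $i\prec i'$ when $F(i)<F(i')-2$. If $i\prec i'$ and $i>i'$, one of the two experts is not good, so Lemma~\ref{lem:v} gives $\|M_i-M_{i'}\|\le v_i\vee v_{i'}$. Lemma~\ref{lem:repair}(b) then provides a matrix $\Gamma$ such that
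\begin{equation}\label{eq:Gamma}
\|\Gamma_i-M_i\|\le v_i,\qquad F(i)<F(i')-2\ \Longrightarrow\ \Gamma_i\le\Gamma_{i'} .
\end{equation}
In particular, $\Gamma_i=M_i$ for good experts. We also set $\Gamma_i=M_i$ for virtual experts.

We shall use the following geometric fact. If $\theta,\theta'\ge0$, then $\|\theta+\theta'\|^2\ge\|\theta\|^2+\|\theta'\|^2$. Consider the polygonal line through an increasing sequence of points with diameter at most $R$. For $\varrho>0$, cut it into consecutive \emph{full arcs}, whose endpoints are at distance exactly $\varrho$, and at most one final shorter arc. Then there are at most $R^2/\varrho^2$ full arcs, and at most $\lceil R^2/\varrho^2\rceil$ arcs in all.

Unless an expectation of $V$ is involved, we argue conditionally on the previous rounds, so that all the objects above are fixed. Sums indexed by $S$ run over the blocks $S_m$, and $p$, $J$, etc.\ refer to the block in question. Recall that $\sum_Sp\le9n$.

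\step{Step 1: analysis of the screening}

For a block $S$ and $1\le j\le J$, define
\[
\Delta_j=\overline\Gamma(N_j^+)-\overline\Gamma(N_j^-),\qquad\eta_k=\max_{1\le j\le J}\frac1{p_j}\sum_{i\in N_j^+\cup N_j^-}|M_{ik}-\Gamma_{ik}|,
\]
with $\eta=0$ if $J=0$. By \eqref{eq:Gamma}, $\Delta_j\ge0$. Each of the five statistics that decide whether $k\in Q_j$ has mean within $\eta_k$ of $\Delta_{jk}$, and variance at most $2s^2/p_j$. If $J\ge1$, then $n\sigma\ge1$, so $nh^3=K^{3t/2}\sigma^2$. By Chebyshev's inequality, each statistic deviates from its mean by $h_j/4$ or more with probability at most
\begin{equation}\label{eq:cheb}
\frac{32s^2}{p_jh_j^2}\le\frac{32z^2}{K^{3t/2}}\,2^{-j}\le10^{-4}\,2^{-j}.
\end{equation}

To control $\eta$, we use the Fefferman--Stein inequalities \cite[Theorem 1]{FS}, applied to step functions. For $g:\mathbb Z\to\R^d$, let $(\cM g(i))_k$ be the supremum of the averages of $|g_k|$ over intervals containing $i$. Then, with $C$ independent of $d$,
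\[
\sum_i\|\cM g(i)\|^2\le C\sum_i\|g(i)\|^2,\qquad\#\{i:\|\cM g(i)\|>x\}\le\frac Cx\sum_i\|g(i)\|\quad\text{for }x>0 .
\]
Take $g=M-\Gamma$, indexed by position in the list. For $1\le j\le J$, the interval $N_j^-\cup S\cup N_j^+$ has length at most $3p_j$. So $\eta\le3\cM g(i)$ for every $i\in S$. By \eqref{eq:V} and \eqref{eq:Gamma},
\begin{equation}\label{eq:eta}
\sum_Sp\|\eta\|^2\le CV,\qquad\sum_{S:\,\|\eta\|>r/16}p\le C\,\frac V{R^2}.
\end{equation}

Let $\bar u^2=\E\|u\|^2$ and $\bar q=\E|Q|$ for one repetition, conditionally on the previous rounds.

\begin{lemma}\label{lem:screen}
We have $\sum_Sp\,\bar u^2\le C(ndh^2+V)$. If $n\sigma\ge1$, then also
\[
\sum_S\sqrt{p\bar q}\le C\sqrt{nd/h}+C\sqrt{V/h^3}.
\]
\end{lemma}

\begin{proof}
We first show that, for each $j\ge1$,
\begin{equation}\label{eq:TV}
\sum_{S:\,J\ge j}p\|\Delta_j\|_1\le Cdp_j .
\end{equation}
Fix $k\in[d]$ and $x\in(0,1)$. Let $a$ be the first position in the list with $\Gamma_{\cdot k}>x$, and $b$ the last position with $\Gamma_{\cdot k}\le x$. The number $\Delta_{jk}$ is the integral over $x$ of the difference between the proportions of entries above $x$ in $N_j^+$ and in $N_j^-$. This difference is at most $1$. It can be positive only if $N_j^+$ contains a position $\ge a$ and $N_j^-$ contains a position $\le b$. Since $p\le p_j$, such a block is either contained in $[a,b]$, or contained in the set of positions within $2p_j$ of $a$ or $b$. By \eqref{eq:Gamma}, the scores in $[a,b]$ differ by at most $2$, so there are at most $9$ blocks of the first kind. The blocks of the second kind have total size at most $Cp_j$. Integrating over $x$ and summing over $k$ gives \eqref{eq:TV}.

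If $k\in Q_j$ and $\eta_k<h_j/8$, then either $\Delta_{jk}\ge h_j/8$, or all five statistics deviate from their mean by at least $h_j/4$. By \eqref{eq:cheb}, the expected number of such $k$ is at most $\psi_j=8\|\Delta_j\|_1/h_j+32^{-j}d$. Therefore
\[
\bar u^2\le dh^2+64\|\eta\|^2+\sum_{j=1}^Jh_j^2\psi_j,\qquad\text{and}\qquad\bar q\le\psi_J+\frac{64\|\eta\|^2}{h_J^2}\quad\text{if }J\ge1 .
\]
When some block has $J\ge j$, we have $p_j\le2nh8^{-j}$. So \eqref{eq:TV} gives $\sum_{S:J\ge j}p\psi_j\le Cnd\,32^{-j}$. As $h_j^2=16^jh^2$, the first claim follows from this bound and \eqref{eq:eta}.

Suppose that $n\sigma\ge1$. Then every block has $p>nh8^{-J-1}$. The blocks with $J=0$ satisfy $\sqrt{p\bar q}\le p\sqrt{8d/(nh)}$, and contribute at most $C\sqrt{nd/h}$. For $j\ge1$, the Cauchy--Schwarz inequality gives
\[
\sum_{S:\,J=j}\sqrt{p\psi_j}\le\Big(\frac{8^{j+1}}{nh}\Big)^{1/2}\Big(\sum_Sp\Big)^{1/2}\Big(\sum_{S:\,J=j}p\psi_j\Big)^{1/2}\le C2^{-j}\sqrt{nd/h}.
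\]
Finally, $ph_J^2\ge nh^3/8$. Hence $\sum_S\sqrt p\,\|\eta\|/h_J\le C(nh^3)^{-1/2}\sum_Sp\|\eta\|\le C\sqrt{V/h^3}$, by \eqref{eq:eta}.
\end{proof}

\step{Step 2: irregular blocks and extreme experts}

Write $V_S=\sum_{i\in S}v_i^2$. A block is \emph{regular} if
\[
V_S\le pR^2,\qquad\|\eta\|\le r/16,\qquad\bar u\le\frac{r^2}{z^4s}.
\]
By \eqref{eq:eta} and Lemma~\ref{lem:screen}, the irregular blocks have total size at most $CV/R^2+Cz^8s^2r^{-4}(ndh^2+V)$. Since $\sigma^2dh_*^2\le r_0^4$ and $\sigma\le r_0$, it follows from \eqref{eq:V} that
\begin{equation}\label{eq:irreg}
\E\sum_{S\text{ irregular}}p\le C\,\frac{\E V}{R^2}+Cz^{10}nK^{-3t}.
\end{equation}

For each block, define
\[
x=z^{13}\,\frac{s^2\sqrt{p\bar q}}{r^2},\qquad x'=z^{23}\,\frac{ps^4+V_Ss^2}{r^4},\qquad\kappa=\lceil x\vee x'\rceil\ge1 .
\]
The $\kappa-1$ lowest and the $\kappa-1$ highest good experts of $S$ are called \emph{extreme}. We claim that
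\begin{equation}\label{eq:extreme}
\E\sum_S(\kappa-1)\le Cz^{30}nK^{-9t/4}.
\end{equation}
Indeed, $\kappa-1\le(x\wedge x^2)+x'$, and $\E\sum_Sx'\le Cz^{27}nK^{-4t}$ by \eqref{eq:V}. If $n\sigma<1$, then $\bar q=d$ and $\sigma^4d\le r_0^4$, so that $\sum_Sx^2\le9z^{30}nK^{-4t}$. If $n\sigma\ge1$, then $nh_*^3=\sigma^2$, so that $\sigma^2\sqrt{nd/h_*}=n\sigma h_*\sqrt d\le nr_0^2$. In this case Lemma~\ref{lem:screen} yields
\[
\E\sum_Sx\le\frac{Cz^{15}}{r^2}\Big(K^{-t/4}nr_0^2+K^{-3t/4}\sigma\sqrt{n\,\E V}\Big)\le Cz^{15}nK^{-9t/4}.
\]

\step{Step 3: the weights separate distant experts}

The \emph{core} of a block is the set of its good central experts that are not extreme. By \eqref{eq:diam}, their rows have diameter at most $R$. Cut the polygonal line through these rows into arcs, with $\varrho=r/2$. The increments of the full arcs are called \emph{targets}. There are at most $4K^2$ targets, and each target $\theta$ satisfies $\theta\ge0$ and $\|\theta\|=r/2$. If two core experts $i<i'$ are at distance more than $r$, the line between them contains a full arc, so that $M_{i'}-M_i\ge\theta$ for some target $\theta$.

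\begin{lemma}\label{lem:target}
Let $\theta$ be a target of a regular block. In each repetition, with probability at least $1/2$, one of the vectors $u/\|u\|$ and $w/\|w\|$ has inner product at least $z^3s$ with $\theta$.
\end{lemma}

\begin{proof}
\emph{Screening.} The target lies between two good central experts, so \eqref{eq:Gamma} gives $\Delta_j\ge\theta$ for $1\le j\le J$. Let $j(k)$ be the largest $j\le J$ with $h_j\le\theta_k$, and let $j(k)=0$ if there is none. Call $k$ \emph{missed} if $k\notin Q_{j(k)}$. This requires $j(k)\ge1$.

The questions with $\eta_k>\theta_k/4$ contribute at most $16\|\eta\|^2\le r^2/16$ to $\|\theta\|^2=r^2/4$. For any other question with $j(k)\ge1$, the statistics of level $j(k)$ have mean at least $3h_{j(k)}/4$. By \eqref{eq:cheb}, it is missed with probability at most $5\cdot10^{-4}$. By Markov's inequality, with probability at least $0.79$ we have
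\[
\sum_{k\text{ not missed}}\theta_k^2\ge r^2/8,\qquad\|u\|^2\le10\bar u^2,\qquad q\le10\bar q .
\]
We condition on the screening step and assume that this event holds. If $k$ is not missed, then either $j(k)<J$ and $u_k\ge\theta_k/4$, or $j(k)=J$ and $k\in Q$. Hence $\langle u,\theta\rangle\ge r^2/64$ or $\|\theta_Q\|\ge r/4$. In the first case, regularity gives $\langle u,\theta\rangle/\|u\|\ge cz^4s\ge z^3s$. It remains to show that in the second case $w$ succeeds with conditional probability at least $0.7$.

\emph{Preparation for the spectral step.} Let $y\in\R^S$ equal $1/\kappa$ on the $\kappa$ highest good experts of $S$, $-1/\kappa$ on the $\kappa$ lowest, and $0$ elsewhere. The two sets are disjoint and lie on either side of the target, because core experts are not extreme. So $\kappa\le p$, $Hy=y$, and the vector $\vartheta=B^Ty$ satisfies
\[
\vartheta\ge\theta_Q,\qquad\|\vartheta\|\le R,\qquad\|y\|^2=2/\kappa .
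\]
We have $\mu\ge1$, and therefore $\mu\le D\le16\mu$. For $q\le p$, this follows from $r/s\ge K^t/z$. For $q>p$, it follows from $p\ge\kappa\ge x$ and $q\le10\bar q$.

Centering at a good row and using \eqref{eq:diam}, we get $\|B\|_F^2\le pR^2+V_S\le2pR^2$. Next, cut the line through all the good rows of $S$ into arcs with $\varrho^2=8R^2/D$. Replace each good row by the first point of its arc, and every other row by the lowest good row. The resulting matrix has at most $D/8$ distinct rows. So the distance $\omega$ from $B$ to the matrices of rank at most $D/8$ satisfies
\[
\omega^2\le8pR^2/D+V_S .
\]

We now bound the quantity $\nu$ of Proposition~\ref{prop:halving}, for which $a=p\wedge q$ and $ab=pq$. Recall that $R\le zr$. By \eqref{eq:D}, $a/D\le z^{10}(s/r)^2q$, so that $s\|B\|_F\sqrt{a/D}\le2z^6s^2\sqrt{pq}$. Moreover,
\[
\frac{\omega^2}D\le\begin{cases}\|B\|_F^2/\mu\le2z^{12}s^2\sqrt{pq}&\text{if }q>p,\\[2pt]8z^{22}ps^4/r^2+z^{10}V_Ss^2/r^2&\text{if }q\le p.\end{cases}
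\]
Since $q\le10\bar q$, the definition of $\kappa$ gives in both cases
\begin{equation}\label{eq:nu}
\nu\le C\kappa r^2/z .
\end{equation}

\emph{The case $q\le p$.} Apply Proposition~\ref{prop:halving} to $B^T$ and $y$. With probability at least $0.9$, we have $\|(I-P)\vartheta\|\le C\sqrt{\nu/\kappa}\le r/8$. Since $w_k$ is the norm of the $k$-th row of $P$, we have $|(P\vartheta)_k|\le Rw_k$. Hence
\[
R\langle w,\theta\rangle\ge\langle P\vartheta,\theta_Q\rangle\ge\|\theta_Q\|^2-\frac r8\|\theta_Q\|\ge\frac{r^2}{32}.
\]
As $\|w\|^2=\operatorname{tr}P\le16\mu$, we obtain $\langle w,\theta\rangle/\|w\|\ge z^5s/(128K)\ge z^3s$.

\emph{The case $q>p$.} Write $Y(S,Q)=M(S,Q)+E$ for the last copy, which is independent of $P$. By Proposition~\ref{prop:halving} and Markov's inequality, with probability at least $0.7$,
\[
\|(I-P)B\theta_Q\|\le C\sqrt\nu\|\theta_Q\|,\qquad\|E\theta_Q\|\le Cs\sqrt p\,\|\theta_Q\|,\qquad\|w\|^2\le10(\|B\|_F^2+s^2Dq).
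\]
We also have $\|B\theta_Q\|\ge\langle\vartheta,\theta_Q\rangle/\|y\|\ge\sqrt{\kappa/2}\,\|\theta_Q\|^2$ and $s^2p\le\nu$. The triangle inequality and \eqref{eq:nu} then give
\[
\langle w,\theta\rangle\ge\|PHY(S,Q)\theta_Q\|\ge\|\theta_Q\|\big(\sqrt{\kappa/2}\,\|\theta_Q\|-C\sqrt\nu\big)\ge c\sqrt\kappa\,r^2 .
\]
On the other hand, $\|w\|^2\le Cz^2r^2\sqrt{pq}$ by \eqref{eq:D}. Since $\kappa\ge x$, we conclude that $\langle w,\theta\rangle^2/\|w\|^2\ge cz^{11}s^2\ge z^6s^2$.
\end{proof}

A regular block \emph{fails} if, for one of its targets, the event of Lemma~\ref{lem:target} occurs in none of the $z$ repetitions. This has probability at most $4K^22^{-z}$. If $S_m$ is regular and does not fail, then all its core experts $i<i'$ satisfy
\begin{equation}\label{eq:sep}
\|M_{i'}-M_i\|>r\quad\Longrightarrow\quad\langle\hat w_m,M_{i'}-M_i\rangle\ge z^2s/2 .
\end{equation}

\step{Step 4: analysis of the clipping}

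The function $f_m^*(i)=\langle\hat w_m,M_i\rangle$ is nondecreasing on $[n]$. By Chebyshev's inequality, each of the $z$ numbers defining $f_m(i)$ is farther than $\tau$ from $f_m^*(i)$ with probability at most $1/16$. So $|f_m(i)-f_m^*(i)|>\tau$ has probability at most $2^z16^{-z/2}=2^{-z}$. Call an expert \emph{clean} if it is good and $|f_m(i)-f_m^*(i)|\le\tau$ for every block $S_m$ containing it. The expected number of unclean experts is at most $\E V/R^2+9n2^{-z}$.

A clean expert $i\in S_m$ is \emph{clipped} if one of the following holds:
\begin{enumerate}
\item[(a)] $F(i)>(m+2)\ell+2$ and $f_m^*(i)<\beta_m-\tau$;
\item[(b)] $i$ is central and $f_m^*(i)>\beta_m+\tau$;
\item[(c)] $F(i)<(m-2)\ell-2$ and $f_m^*(i)>\alpha_m+\tau$;
\item[(d)] $i$ is central and $f_m^*(i)<\alpha_m-\tau$.
\end{enumerate}

\begin{lemma}\label{lem:clip}
If $S_m$ contains $e$ unclean experts, then it contains at most $4e$ clipped experts.
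\end{lemma}

\begin{proof}
Let $U=\{i\in S_m:F(i)>(m+2)\ell\}$. By the definition of $\beta_m$, at most $|U|$ experts of $S_m$ have $f_m>\beta_m$, and fewer than $p-|U|$ have $f_m<\beta_m$.

Suppose that there are $N\ge1$ experts of type (a), and let $i$ be the highest. Every clean $i'\le i$ in $S_m$ has $f_m(i')\le f_m^*(i)+\tau<\beta_m$. This includes the $N$ experts, which lie in $U$. It also includes all clean experts of $S_m\setminus U$, since they satisfy $F(i')<F(i)-2$. So $N+(p-|U|-e)<p-|U|$, and $N\le e$.

Suppose that there are $N\ge1$ experts of type (b), and let $i$ be the lowest. Every clean $i'\ge i$ in $S_m$ has $f_m(i')>\beta_m$. This includes the $N$ experts, which lie outside $U$, and all clean experts of $U$. So $N+(|U|-e)\le|U|$, and $N\le e$. Types (c) and (d) are symmetric.
\end{proof}

\step{Step 5: conclusion}

Let $\cB_t$ consist of the unclean experts, the experts that are extreme or clipped in some block, and all members of irregular or failed blocks. It contains $\cB_{t+1}$. Set
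\[
g_m^*(i)=\phi_m\big(F^*(i),f_m^*(i)\big),\qquad F_t^*=F^*+\frac{2^{-t}}{18\tau}\sum_mg_m^* .
\]
Each $g_m^*$ is nondecreasing on $[n]$, and so is $F_t^*$.

\emph{Proof of (i).} Let $i\notin\cB_t$ and $g_m(i)=\phi_m(F(i),f_m(i))$. If $i\notin S_m$, then $g_m(i)=g_m^*(i)$. If $i\in S_m$, and $F(i)$ and $F^*(i)$ fall in the same case of the definition of $\phi_m$, then $|g_m(i)-g_m^*(i)|\le\tau$. Otherwise, $F(i)$ is within $1$ of $(m+3)\ell$ or of $(m-3)\ell$; by symmetry, assume the former. As $i$ is not of type (a), both $f_m^*(i)$ and $f_m(i)$ are at least $\beta_m-2\tau$. So $g_m(i)$ and $g_m^*(i)$ both lie in $[\beta_m-\alpha_m-2\tau,\beta_m-\alpha_m]$. Since $i$ lies in at most $9$ blocks, $|F_t(i)-F_t^*(i)|\le2^{-t}+2^{-t}$.

\emph{Proof of (ii).} Let $i<i'$ be outside $\cB_t$, with $|F_t(i')-F_t(i)|\le L_t$. By (i),
\begin{equation}\label{eq:close}
0\le F^*(i')-F^*(i)\le F_t^*(i')-F_t^*(i)\le L_t+2 .
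\end{equation}
Hence $|F(i')-F(i)|\le L_t+4\le\ell$, and both experts are central in some block $S_m$. This block is regular and does not fail, and both experts belong to its core. They are not of type (b) or (d), so $|g_m^*-(f_m^*-\alpha_m)|\le\tau$ at both of them. If $\|M_{i'}-M_i\|>r$, then \eqref{eq:sep} gives
\[
F_t^*(i')-F_t^*(i)\ge\frac{2^{-t}}{18\tau}\Big(\frac{z^2s}2-2\tau\Big)=\frac{2^{-t}}{18}\Big(\frac{64^{2t}}8-2\Big)>L_t+2 .
\]
This contradicts \eqref{eq:close}.

\emph{Proof of (iii).} We add up \eqref{eq:irreg}, \eqref{eq:extreme} and the bounds on failed blocks, unclean experts and clipped experts. Together with \eqref{eq:V}, this gives
\[
\E|\cB_t|\le C\,\frac{\E V}{R^2}+Cz^{30}nK^{-9t/4}+CK^2n2^{-z}\le CnK^{-11t/5}\Big(K^{-1/5}+z^{30}K^{-t/20}+K^{2+3t}2^{-z}\Big).
\]
Recall that $K=64^{t_0}$, that $z=64^t=K^{t/t_0}$, and that $C$ does not depend on $t_0$. The last bracket tends to $0$ as $t_0\to\infty$, uniformly over $t\ge t_0$. So (iii) holds once $t_0$ is a large enough universal constant.\qed

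\section{Proofs of Corollaries \ref{cor:hp} and \ref{cor:reco}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:hp}]
Let $N$ be the smallest odd integer larger than $13\log(1/\delta)$. Run $\MSR$ on $N$ independent subsamples of effort $\lambda/N$, and call the outputs $\pi_1,\dots,\pi_N$. Note that $\rho(n,d,\lambda/N)\le N\rho(n,d,\lambda)$. By Markov's inequality, each run has loss at most $20CN\rho$ with probability at least $0.95$. Call such a run successful. By Hoeffding's inequality, at least $3N/4$ runs are successful with probability at least $1-\delta$.

Let $\gamma(i)$ be the median of $\pi_1(i),\dots,\pi_N(i)$, and let $\hat\pi$ sort $\gamma$. On the above event, for each $i$ there are at least $N/4$ successful runs $e$ such that $\gamma(i)$ lies between $i$ and $\pi_e(i)$. Hence
\[
\sum_i\|M_{\gamma(i)}-M_i\|^2\le\frac4N\sum_{e\text{ successful}}\cL(\pi_e)\le80CN\rho .
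\]
Apply Lemma~\ref{lem:repair}(a) with $\Gamma_i=M_{\gamma(i)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reco}]
Compute $\hat\pi$ with effort $\lambda/2$, and form an independent copy $Y$ of level $s=2/\sqrt\lambda$. Let $\Pi$ denote columnwise isotonic regression followed by truncation to $[0,1]$. Define $\hat M$ by $\hat M_{\hat\pi^{-1}}=\Pi(Y_{\hat\pi^{-1}})$, and put $E=(Y-M)_{\hat\pi^{-1}}$. As $\Pi$ is $1$-Lipschitz,
\[
\|\hat M-M\|_F\le2\sqrt{\cL(\hat\pi)}+\|\Pi(M+E)-M\|_F .
\]
The first term is handled by Theorem~\ref{th:UB}, since $nr_0^2\le2n\sigma^2+ndh_*^2$.

For the second term, we condition on $\hat\pi$ and follow Zhang \cite{Zhang}. Let $a$ be a column of $M$ and $\hat a$ the same column of $\Pi(M+E)$. Let $l_i$ be the largest $l\le n-i+1$ such that $a_{i+l-1}-a_i\le s/\sqrt l$. By the min--max formula for isotonic regression, $(\hat a_i-a_i)_+$ is at most $s/\sqrt{l_i}$ plus the largest absolute average of the noise over the intervals $[i',i+l_i-1]$, $i'\le i$. Doob's inequality on dyadic ranges of $i'$ gives $\E(\hat a_i-a_i)_+^2\le C(1\wedge s^2/l_i)$. Since $\sum_i(a_{i+l-1}-a_i)\le l$, we have $\#\{i:l_i<l\}\le l+l^{3/2}/s$. With $p=(ns)^{2/3}$, it follows that
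\[
\sum_i\Big(1\wedge\frac{s^2}{l_i}\Big)\le\frac{ns^2}p+C\sum_{l\le2p,\ l\text{ dyadic}}\Big(1\wedge\frac{s^2}l\Big)\Big(l+\frac{l^{3/2}}s\Big)\le\frac{ns^2}p+Cs\sqrt p\le Cn^{1/3}s^{4/3}.
\]
The negative parts are treated symmetrically. Summing over the $d$ columns concludes the proof.
\end{proof}

\section{Proof of the minimax lower bound}\label{app:LB}

The noise is standard Gaussian. Let $p\in[2,n]$ be even, and set
\[
h=\frac p{2n}\wedge\frac1{4\sqrt{p\lambda}},\qquad\epsilon=\frac12\wedge\frac1{32h\sqrt{\lambda d}}.
\]
Form $\lfloor n/p\rfloor$ groups of $p$ experts, indexed by $g=0,1,\dots$, and give the row $\1$ to the remaining experts. For each group, draw $\xi^g\in\{0,1\}^d$ with independent Bernoulli$(\epsilon)$ entries. Split each group into pairs. In each pair, a fair coin chooses a low expert, with row $2gh\1$, and a high expert, with row $2gh\1+h\xi^g$. The matrix is permuted isotonic with entries in $[0,1]$.

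Suppose that $\hat\pi$ puts the high expert of a pair below the low one. Then one of the two occupies a position whose oracle row is at squared distance at least $h^2\sum_k\xi_k^g$ from its own row. There are at least $n/4$ pairs. So the Bayes risk is at least $(n/4)h^2d\epsilon\varpi$, where $\varpi$ is the smallest probability of misordering a given pair, conditionally on $\xi_k^g=1$ for a given $k$.

To bound $\varpi$, we also condition on all the other coins. Let $\mathbb P_1$ and $\mathbb P_2$ be the laws of the data under the two orientations of the pair, and $\mathbb P_0$ the law when both experts are low. Under these laws the columns are independent. Column $k$ contributes $\lambda h^2/2\le1/64$ to ${\rm KL}(\mathbb P_1\|\mathbb P_0)$.

For another column, consider likelihood ratios of a shift by $h$ against no shift. Let $\Lambda$ be the ratio for the other high experts of the group, and $\Lambda'$ the ratio for the high expert of the pair. Under no shift they are independent, with
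\[
\E\Lambda^2\le\exp\big(p\lambda(e^{h^2}-1)/2\big)\le2,\qquad\E(\Lambda'-1)^2=\exp\big(\lambda(e^{h^2}-1)\big)-1\le4\lambda h^2 .
\]
With respect to the law with no shift, the data of the group in this column have density $1-\epsilon+\epsilon\Lambda\Lambda'$ under $\mathbb P_1$ and $1-\epsilon+\epsilon\Lambda$ under $\mathbb P_0$. The $\chi^2$ divergence is thus at most $16\epsilon^2\lambda h^2\le1/(64d)$. Therefore ${\rm KL}(\mathbb P_1\|\mathbb P_0)\le1/32$, and the same holds for $\mathbb P_2$. By Pinsker's inequality, $\mathbb P_1$ and $\mathbb P_2$ are within $1/4$ in total variation, so $\varpi\ge3/8$.

Choose $p$ within a factor $2$ of $2\vee((n\sigma)^{2/3}\wedge n)$. Then $h\ge ch_*$, and we obtain
\begin{equation}\label{eq:LB1}
\cR^*_{\rm perm}\ge cn\big(dh_*^2\wedge\sigma h_*\sqrt d\big).
\end{equation}
Next, use the same construction with a single group, $\xi^0=\1$ and $h=\frac12\wedge\frac1{4\sqrt{\lambda d}}$. Now ${\rm KL}(\mathbb P_1\|\mathbb P_0)=\lambda dh^2/2\le1/32$, so that
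\begin{equation}\label{eq:LB2}
\cR^*_{\rm perm}\ge cn(d\wedge\sigma^2).
\end{equation}
Theorem~\ref{th:LB} follows from \eqref{eq:LB1} if $h_*\sqrt d\ge\sigma$, and from \eqref{eq:LB2} otherwise.\qed

\section{Proof of Proposition~\ref{prop:halving}}

Assume that $\|y\|=1$. Fix an index $l$ with $a_l>D$, condition on $P_l$, and work in the range of $P_l$, which has dimension $a_l$. Set $s_l^2=2^{l/4}s^2$, $A_l=P_lA$ and $G=A_lA_l^T$. Write $P_lZ_l=A_l+E$ and $P_lZ_l'=A_l+E'$. The procedure decomposes the matrix $\hat G=G+N$, where
\[
N=A_lE'^T+EA_l^T+EE'^T .
\]
Let $\nu_l=s_l^2\sqrt{a_lb}+s_l\|A\|_F+\omega^2/a_l$. The three terms of $N$ are uncorrelated. For a fixed vector $x$, condition \eqref{eq:var} therefore gives
\begin{equation}\label{eq:Nx}
\E\|Nx\|^2\le s_l^2\|A\|_F^2\|x\|^2+s_l^2a_l\|A_l^Tx\|^2+s_l^4a_lb\|x\|^2\le\nu_l^2\|x\|^2+\nu_l\|A_l^Tx\|^2,
\end{equation}
where we used $a_l\le b$. Summing the first inequality over an orthonormal basis gives $\E\|N\|_F^2\le2a_l\nu_l^2$.

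Let $\Pi=P_l-P_{l+1}$ and $k=\lceil a_l/4\rceil$, and write $\varsigma_j$ for the $j$-th largest singular value. Since $2k-1\le a_{l+1}+1$, Weyl's inequality gives
\[
\|\Pi\hat G\|_{\rm op}=\varsigma_{a_{l+1}+1}(\hat G)\le\varsigma_k(G)+\varsigma_k(N)\le\frac{\omega^2}{k-D/8}+\frac{\|N\|_F}{\sqrt k}.
\]
As $k-D/8\ge a_l/8$, we get $\E\|\Pi\hat G\|_{\rm op}\le C\nu_l$.

Now take $x=(G+\nu_lI)^{-1}A_ly$. The singular value decomposition of $A_l$ shows that $\|x\|\le\nu_l^{-1/2}$ and $\|A_l^Tx\|\le1$. Moreover, $A_ly=\hat Gx-Nx+\nu_lx$. By \eqref{eq:Nx},
\[
\E\|\Pi Ay\|\le\|x\|\,\E\|\Pi\hat G\|_{\rm op}+\E\|Nx\|+\nu_l\|x\|\le C\sqrt{\nu_l}.
\]

Finally, $I-P$ is the sum of the projections $P_l-P_{l+1}$ over the steps that are executed. These steps satisfy $2^l<a/D$ and $a2^{-l}\le a_l\le2a2^{-l}$. Hence
\[
\sum_l\sqrt{\nu_l}\le C\sum_l\Big(s(ab)^{1/4}2^{-l/8}+\sqrt{s\|A\|_F}\,2^{l/16}+\frac{\omega\,2^{l/2}}{\sqrt a}\Big)\le C\sqrt\nu ,
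\]
because each of the three sums is geometric.\qed

\end{document}
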